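\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fY}{\mathfrak Y}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal Fefferman--Stein inequalities]{Optimal Fefferman--Stein inequalities on product spaces for operators with Gaussian bounds}
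\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1,\dots,L_m$ be nonnegative self-adjoint operators on doubling metric measure spaces whose heat kernels have Gaussian upper bounds. Let $\cS$ and $\cN$ be the $m$-parameter area function and non-tangential maximal function of their Poisson semigroups. We prove that
$\mu\{\cS f>C\lambda\}\le C\int\Theta(\cN f/\lambda)\,d\mu$
for every nondecreasing $\Theta\le1$ with $\int_0^1s\log^m(1/\Theta(s))\,ds<\infty$. This condition is sharp, already for the Laplacian. The case $\Theta(s)=\min\{1,s^2\}$, $m\le2$, for Schr\"odinger operators on stratified Lie groups is due to Li, Li, Song and Yan. As an application, we characterize the product Hardy spaces of such operators by radial and non-tangential maximal functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\cS f$ and $\cN f$ be the area function and the non-tangential maximal function of the Poisson integral of a function $f$ on $\R^n$. The distributional inequality of C.~Fefferman and Stein \cite{FS} can be written as
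\begin{equation}\label{FS}
|\{\cS f>\lambda\}|\le C\int\min\{1,(\cN f/\lambda)^2\}\,dx,\qquad\lambda>0.
\end{equation}
Product versions were found by Gundy and Stein \cite{GS}, by Merryfield \cite{M} and, for martingales, by Brossard \cite{Br}. Related product estimates are known for Bessel operators \cite{DLWY}, stratified groups \cite{CFLY} and Shilov boundaries \cite{Li}. Li, Li, Song and Yan \cite[Theorems 1.1 and 1.2]{LLSY} recently proved \eqref{FS} in one and two parameters for Schr\"odinger operators on stratified groups. These proofs for differential operators depend on a gradient and its Leibniz rule.

Two further results have appeared since. J.~Chen \cite{Chen} proved the converse of \eqref{FS} on products of Euclidean spaces. Li, Liang, Wick and Wu \cite{LLWW} proved \eqref{FS} and its converse on any finite product of spaces of homogeneous type (of infinite measure, for the converse), with spline or dyadic averages in place of a semigroup. They use the martingale structure of these averages, and they show that size and smoothness of the kernels alone do not imply \eqref{FS}.

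We address two questions. Does \eqref{FS} hold on product spaces when nothing is known about the operators beyond self-adjointness, nonnegativity and Gaussian bounds? And how much smaller can the function $\min\{1,s^2\}$ be made?

For $1\le i\le m$, let $(X_i,d_i)$ be a metric space with a Borel measure $\mu_i$ such that the volumes $V_i(x,r)=\mu_i(B_i(x,r))$ satisfy $0<V_i(x,2r)\le CV_i(x,r)<\infty$. Let $L_i$ be a nonnegative self-adjoint operator on $L^2(X_i)$ such that $e^{-tL_i}$ has a kernel with
\begin{equation}\label{G}
|p^i_t(x,y)|\le\frac{C}{V_i(x,\sqrt t)}\exp\Big(-c\,\frac{d_i(x,y)^2}{t}\Big),\qquad t>0 .
\end{equation}
We assume no regularity, positivity or conservation property of the kernel.

Put $X=\prod X_i$ and $\mu=\bigotimes\mu_i$. For $t\in\R_+^m$ write $B(x,t)=\prod B_i(x_i,t_i)$, $V(x,t)=\mu(B(x,t))$, $\frac{dt}t=\prod\frac{dt_i}{t_i}$ and $d\nu=d\mu\frac{dt}{t}$. For $f\in L^2(X)$ set
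\[
u(\cdot,t)=\bigotimes_{i=1}^m e^{-t_i\sqrt{L_i}}f,\qquad
\dot u(\cdot,t)=\bigotimes_{i=1}^m t_i\sqrt{L_i}\,e^{-t_i\sqrt{L_i}}f .
\]
With the cones $\Gamma^\beta(x)=\{(y,t):y\in B(x,\beta t)\}$, define
\[
\cS^\alpha f(x)=\Big(\int_{\Gamma^\alpha(x)}|\dot u(y,t)|^2\frac{d\nu(y,t)}{V(y,t)}\Big)^{1/2},\qquad
\cN^\beta f(x)=\esssup_{\Gamma^\beta(x)}|u| .
\]
The apertures $\alpha,\beta>0$ are arbitrary, and we usually omit them.

Our main result answers both questions.

\begin{theorem}\label{main}
Let $m\ge1$, and let $\Theta:[0,\infty]\to[0,1]$ be nondecreasing and vanish exactly at $0$.

{\rm(a)} If
\begin{equation}\label{test}
\int_0^1s\Big(\log\frac1{\Theta(s)}\Big)^m\,ds<\infty,
\end{equation}
then there is a constant $C$ such that, for all $f\in L^2(X)$ and $\lambda>0$,
\begin{equation}\label{mainineq}
\mu\{\cS f>C\lambda\}\le C\int_X\Theta\Big(\frac{\cN f}{\lambda}\Big)\,d\mu .
\end{equation}

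{\rm(b)} Let $X_i=\R$ and $L_i=-d^2/dx^2$ for all $i$, and suppose that $\Theta(s)=O(s^2)$. If \eqref{mainineq} holds with some $C$ for all $f$ and $\lambda$, then \eqref{test} holds.
\end{theorem}

Schr\"odinger operators with nonnegative locally integrable potentials on stratified groups satisfy \eqref{G}, and a homogeneous norm is equivalent to the Carnot--Carath\'eodory distance. So the choice $\Theta(s)=\min\{1,s^2\}$, with $m\le2$, gives the two theorems of \cite{LLSY} quoted above. But $s^2$ may now be replaced by any power of $s$, and even by
\[
\Theta(s)=\exp(-s^{-\gamma})\qquad\text{exactly when}\quad 0<\gamma<2/m .
\]
For the Laplacian with $m=1$, this threshold reflects the subgaussian good-$\lambda$ inequality of Murai and Uchiyama \cite{MU}.

Part (a) comes from an estimate for the decreasing rearrangements $h^*(\tau)=\inf\{\lambda\ge0:\mu\{h>\lambda\}\le\tau\}$.

\begin{theorem}\label{rearr}
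There is a constant $C$ such that, for all $f\in L^2(X)$ and $\tau>0$,
\begin{equation}\label{rearrineq}
(\cS f)^*(C\tau)^2\le C\sum_{j\ge0}(1+j)^{m-1}(\cN f)^*(2^j\tau)^2 .
\end{equation}
\end{theorem}

The rearrangement bounds of \cite[Theorem 1.5]{LLWW} are of a different kind: they control $(\cS f)^*$ by $f^*$, and they involve the values of $f^*$ on all of $(0,\infty)$.

We turn to the application. Let $U$ and $\dot U$ be defined like $u$ and $\dot u$, but with $e^{-t_i^2L_i}$ and $t_i^2L_ie^{-t_i^2L_i}$. Let $\cS_h$ and $\cN_h$ be the corresponding area and maximal functions. The radial maximal functions are $\cR f(x)=\esssup_t|u(x,t)|$ and $\cR_hf(x)=\esssup_t|U(x,t)|$.

\begin{theorem}\label{hardy}
Suppose that $\mu_i(X_i)=\infty$ for every $i$, and let $f\in L^2(X)$. Then
\begin{equation}\label{twosided}
\int_X\min\{\cS f,\lambda\}^2\,d\mu\approx\int_X\min\{\cN f,\lambda\}^2\,d\mu,\qquad\lambda>0,
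\end{equation}
and for $0<p<2$,
\begin{equation}\label{six}
\|\cS_hf\|_p\approx\|\cS f\|_p\approx\|\cN f\|_p\approx\|\cN_hf\|_p\approx\|\cR f\|_p\approx\|\cR_hf\|_p .
\end{equation}
\end{theorem}

The product Hardy spaces of \cite{CDLWY} are defined by $\|\cS_hf\|_p$, so \eqref{six} characterizes them by maximal functions. For $m=1$ the characterization by heat maximal functions is the theorem of Song and Yan \cite{SY}. For $m\ge2$ we know of no earlier proof under \eqref{G} alone. We prove the converse inequality only in the quadratic form \eqref{twosided}, and do not claim that this form is optimal.

Our general scheme is that of Merryfield \cite{M}: prove a weighted energy inequality in one parameter and apply it in each variable in turn. Rey's martingale version of that inequality is used in the same way in \cite[Lemma 2.1]{LLWW}. The new point is to prove such an inequality, Proposition \ref{key}, when $u$ has no regularity in the space variable. We freeze the weight on stopping-time regions in which the local supremum of $|u|$ is nearly constant, in the spirit of the approximation arguments of \cite[Chapter VIII]{Ga}. This supremum cannot double without using up energy. The total cost of the regions is therefore bounded by the weighted energy itself, and it can be absorbed.

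Section \ref{prelim} collects the preliminaries, and Section \ref{one} proves the one-parameter inequality. Theorems \ref{rearr} and \ref{main}(a) are proved in Section \ref{prod}, and Theorem \ref{hardy} in Section \ref{appl}. The last section treats Euclidean spaces and proves Theorem \ref{main}(b).

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on $m$, $\alpha$, $\beta$, $\Theta$, $p$ and the doubling and Gaussian constants. Pointwise bounds for functions of $(y,t)$ are meant for each $t$ and almost every $y$.

\section{Preliminaries}\label{prelim}

In Sections \ref{cubes} and \ref{wave} we work on a single factor and drop the index $i$.

\subsection{Dyadic cubes and trees}\label{cubes}
By \cite[Theorem 11]{Ch}, there are $\delta\in(0,1)$, $\eta>0$, $C_1\geq1$ and families $\cD_k$, $k\in\mathbb Z$, of disjoint open sets, each family covering $X$ up to a null set, with the following properties. Each $Q\in\cD_k$ lies in a unique parent $\hat Q\in\cD_{k-1}$. With $\ell(Q)=\delta^k$ and a suitable point $z_Q$,
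\[
B(z_Q,\ell(Q)/C_1)\subset Q\subset B(z_Q,C_1\ell(Q)),
\]
and $\mu\{x\in Q:d(x,X\setminus Q)\le\varepsilon\ell(Q)\}\le C\varepsilon^\eta\mu(Q)$ for all $\varepsilon>0$.
Cubes of different generations are regarded as different. We write $Q\preceq P$ if $Q$ is $P$ or a descendant of $P$, and $\langle g\rangle_Q$ for the mean of $g$ on $Q$.

The boxes $W_Q=Q\times(\delta\ell(Q),\ell(Q)]$ partition $X\times\R_+$ up to a null set. Put
\[
W_Q(A)=B(z_Q,A\ell(Q))\times(\ell(Q)/A,A\ell(Q)),\qquad W_Q^j=W_Q(A_j),
\]
where $A_1\ll A_2\ll A_3$ are large constants, chosen in this order. We call $Q$ and $Q'$ \emph{neighbours}, and write $Q\sim Q'$, if $W_Q^2\cap W_{Q'}^2\ne\emptyset$. A cube has boundedly many neighbours, among them its parent and children. Neighbours have comparable measures, and their generations differ by at most a constant $j_0$. For $R\in\cD_k$ and $j\ge k$,
\begin{equation}\label{thin}
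\sum\big\{\mu(Q):Q\in\cD_j,\ Q\preceq R,\ Q\sim Q'\text{ for some }Q'\not\preceq R\big\}\lesssim\delta^{\eta(j-k)}\mu(R).
\end{equation}
This is trivial if $j<k+j_0$. Otherwise $Q'$ is disjoint from $R$, so $Q$ lies within distance $C\delta^j$ of $X\setminus R$.

A \emph{tree} with top $P$ is a finite family $\cT\ni P$ of cubes $Q\preceq P$ that contains the parent of each of its members other than $P$. Let $\partial\cT$ consist of the cubes of $\cT$ that have a neighbour outside $\cT$. Let $\cT^+$ consist of the cubes outside $\cT$ whose parents are in $\cT$. These are disjoint subsets of $P$.

For $n\ge1$ let $\cF_n=\bigcup_{|k|\le n}\cD_k$. Given $g\in L^2(X)$, put
\begin{equation}\label{vdef}
v_Q=\begin{cases}\langle g\rangle_Q,&Q\in\cF_n,\\0,&Q\notin\cF_n,\end{cases}
\qquad |\nabla v|_Q^2=\sum_{Q'\sim Q}|v_Q-v_{Q'}|^2 .
\end{equation}

\begin{lemma}\label{geom}
{\rm(a)} For every tree $\cT$ with top $P$, we have $\sum_{Q\in\partial\cT}\mu(Q)\lesssim\mu(P)$.

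{\rm(b)} Uniformly in $n$, we have $\sum_{Q\in\cF_n}|\nabla v|_Q^2\,\mu(Q)\lesssim\|g\|_2^2$.
\end{lemma}

\begin{proof}
(a) Let $Q\in\cT$, $Q'\notin\cT$ and $Q\sim Q'$. Either $Q'\not\preceq P$, or there is $J\in\cT^+$ with $Q'\preceq J$ and $Q\not\preceq J$. Sum \eqref{thin} over $j$, for $R=P$ and for each $R\in\cT^+$.

(b) The pairs with $Q'\notin\cF_n$ involve boundedly many generations, so they contribute $O(\|g\|_2^2)$. For the other pairs, let $\mathbb E_k$ be the conditional expectation on $\cD_k$. Write $\mathbb E_ng=\sum_{|k|\le n}g_k$, where $g_{-n}=\mathbb E_{-n}g$ and $g_k=\mathbb E_kg-\mathbb E_{k-1}g$ for $k>-n$. For $|j|\le n$,
\[
\sum_{Q\in\cD_j}\ \sum_{Q'\sim Q,\ Q'\in\cF_n}|\langle g_k\rangle_Q-\langle g_k\rangle_{Q'}|^2\mu(Q)\lesssim\delta^{\eta|j-k|}\|g_k\|_2^2 .
\]
Indeed, the means vanish if $k>j+j_0$, and Jensen's inequality applies if $|k-j|\le j_0$. If $k<j-j_0$, only pairs with different ancestors in $\cD_k$ contribute, and \eqref{thin} applies. Now use the inequalities of Minkowski and Young and the orthogonality of the $g_k$.
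\end{proof}

\subsection{Finite propagation speed and local formulas}\label{wave}
By \eqref{G} and \cite[Section 3]{CS}, the kernel of $\cos(t\sqrt L)$ is supported in $\{d(x,y)\le c_0t\}$ for some $c_0$. Let $\cE$ be the class of even Schwartz functions $\Phi$ on $\R$ with $\supp\widehat\Phi\subset[-1,1]$. Call a subset of $\cE$ bounded if, for each $k$, the quantity $\sup_\xi(1+|\xi|)^k|\Phi(\xi)|$ is bounded on it. Uniformly on bounded subsets, the kernel of $\Phi(t\sqrt L)$ satisfies
\begin{equation}\label{kernel}
|K_{\Phi(t\sqrt L)}(x,y)|\lesssim V(x,t)^{-1}\mathbf 1_{\{d(x,y)\le c_0t\}} .
\end{equation}
This is standard. The support condition follows by Fourier inversion. For the size, factor out $(I+t^2L)^{-k}$ on both sides. For large $k$, by \eqref{G}, the kernel of this operator has $L^2(d\mu(y))$ norm $O(V(x,t)^{-1/2})$.

Fix a real radial $\omega\in C_0^\infty(\R^2)$ with integral $1$, supported in the open disc of radius $1/2$. Put
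\[
\Phi_\theta(\xi)=\int\omega(\sigma,\theta-1)\cos(\sigma\xi)\,d\sigma,\qquad\Phi'_\theta=\partial_\theta\Phi_\theta .
\]
These families are bounded in $\cE$ and vanish for $\theta\notin(\frac12,\frac32)$. The function $\cos(\sigma\xi)e^{-\theta\xi}$ is harmonic in $(\sigma,\theta)$. Its mean value property and an integration by parts give
\begin{equation}\label{mvf}
e^{-\xi}=\int\Phi_\theta(\xi)e^{-\theta\xi}\,d\theta,\qquad
\xi e^{-\xi}=\int\Phi'_\theta(\xi)e^{-\theta\xi}\,d\theta .
\end{equation}
Hence, by \eqref{kernel},
\begin{equation}\label{mean}
|u(y,t)|+|\dot u(y,t)|\lesssim\frac1{V(y,t)}\int_{t/2}^{3t/2}\int_{d(y,z)\le c_0t}|u(z,s)|\,d\mu(z)\frac{ds}s .
\end{equation}

Next we recover $u$ from $\dot u$. Let $q(\xi)=\xi e^{-\xi}$. For $\xi>0$,
\[
e^{-\xi}=\frac12\int_1^\infty(s\xi)^3e^{-s\xi}\,\frac{ds}s-\xi e^{-\xi}-\frac12\xi^2e^{-\xi}.
\]
Inserting \eqref{mvf} in each term, we get $e^{-\xi}=\int_0^\infty\Psi_r(r\xi)q(r\xi)\frac{dr}r$, where
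\[
\Psi_r(\xi)=\frac12\int_0^r\Big(\frac\xi\theta\Big)^2\Phi_\theta\Big(\frac\xi\theta\Big)\frac{d\theta}\theta-\Phi_r\Big(\frac\xi r\Big)-\frac12\Phi'_r\Big(\frac\xi r\Big).
\]
The family $\{\Psi_r\}$ is bounded in $\cE$. It vanishes for $r\le\frac12$, and for $r\ge\frac32$ it equals a fixed function $\Psi(\xi)=O(\xi^2)$. For $F\in L^2(\nu)$ define, as weak integrals,
\[
K_tF=\int_{t/2}^\infty\Psi_{s/t}(s\sqrt L)F(\cdot,s)\frac{ds}s,\qquad
\Pi F=\int_0^\infty\Psi(s\sqrt L)F(\cdot,s)\frac{ds}s .
\]
By the spectral theorem and duality, both operators are bounded from $L^2(\nu)$ to $L^2(X)$. If $f_0$ is the projection of $f$ onto $\ker L$, then
\begin{equation}\label{repr}
K_t\dot u=u(\cdot,t)-f_0 .
\end{equation}

Fix $\Lambda\in\cE$ with $\Lambda(0)=1$, and put $\Upsilon_{t,s}(\xi)=\Psi_{s/t}(s\xi)-\Lambda(t\xi)\Psi(s\xi)$. Then
\begin{equation}\label{split}
K_tF=\Lambda(t\sqrt L)\Pi F+\int_0^\infty\Upsilon_{t,s}(\sqrt L)F(\cdot,s)\frac{ds}s .
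\end{equation}
Let $\sigma=\max\{s,t\}$. The Fourier transform of $\Upsilon_{t,s}$ is supported in $[-2\sigma,2\sigma]$. Since $\Psi$ and $1-\Lambda$ are $O(\xi^2)$, we have $|\Upsilon_{t,s}(\xi)|\le C_k\min\{s/t,t/s\}^2(1+\sigma|\xi|)^{-k}$ for all $k$. So \eqref{kernel} gives
\begin{equation}\label{error}
|K_{\Upsilon_{t,s}(\sqrt L)}(x,y)|\lesssim\min\{s/t,t/s\}^2\,V(x,\sigma)^{-1}\mathbf 1_{\{d(x,y)\le2c_0\sigma\}} .
\end{equation}

\subsection{Maximal estimates on the product}
Let $\cM$ be the strong maximal operator, taken over products of balls. It is dominated by the composition of the $m$ Hardy--Littlewood operators. For $1<p\le2$, each of these has $L^p$ norm $O(p')$ and weak $(p,p)$ norm $O(1)$. Use the weak bound for the outermost operator and take $p=1+1/k$. This gives
\begin{equation}\label{halo}
\mu\{\cM\mathbf 1_E>2^{-k}\}\lesssim k^{m-1}2^k\mu(E),\qquad k\ge1 .
\end{equation}

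If $\cN^{\beta'}f(x)>\lambda$, there is $(y,t)\in\Gamma^{\beta'}(x)$ all of whose neighbourhoods meet $\{|u|>\lambda\}$ in positive measure. Then $\cN^\beta f>\lambda$ on $B(y,\beta t)$. By doubling and \eqref{halo},
\begin{equation}\label{aperture}
\mu\{\cN^{\beta'}f>\lambda\}\le C_{\beta,\beta'}\,\mu\{\cN^\beta f>\lambda\},\qquad\beta,\beta',\lambda>0 .
\end{equation}

For $t\in\R^m_+$, let $K_t$ be the tensor product of the operators $K_{t_i}$. The next lemma, and the splitting \eqref{split} behind it, have Euclidean counterparts in \cite{Chen}.

\begin{lemma}\label{cotlar}
Let $\beta>0$ and $F\in L^2(\nu)$. There is a function $H$ with $\|H\|_2\le C_\beta\|F\|_{L^2(\nu)}$ such that $|K_tF(y)|\le\inf_{B(y,\beta t)}H$.
\end{lemma}

\begin{proof}
Use \eqref{split} in each variable and expand. Consider the term in which the first summand is chosen exactly for $i\in I$, and let $\Pi_I$ denote $\Pi$ acting in those variables. By \eqref{kernel}, \eqref{error} and the Cauchy--Schwarz inequality, the modulus of this term at $y$ is at most
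\[
H_I(x)=C_\beta\Big(\int\cM\big(\Pi_IF(\cdot,s)\big)(x)^2\prod_{i\notin I}\frac{ds_i}{s_i}\Big)^{1/2}
\]
for every $x\in B(y,\beta t)$. Since $\cM$ and $\Pi_I$ are bounded on $L^2$, we may take $H=\sum_IH_I$.
\end{proof}

\section{A weighted energy inequality in one parameter}\label{one}

In this section $m=1$. For $f\in L^2(X)$ and a cube $Q$, put
\begin{gather*}
a(Q)=\esssup_{W_Q^1}|u|,\qquad b(Q)=\int_{W_Q^3}|u|^2\,d\nu,\\
e(Q)=\int_{W_Q}|\dot u|^2\,d\nu,\qquad e^*(Q)=\int_{W_Q^2}|\dot u|^2\,d\nu .
\end{gather*}
For $A_3$ large, \eqref{mean} gives
\begin{equation}\label{ab}
a(Q)^2\mu(Q)+e^*(Q)\lesssim b(Q)<\infty .
\end{equation}

\begin{prop}\label{key}
Let $g\in L^2(X)$ be real-valued with bounded support, and define $v$ by \eqref{vdef}. Then, with $C$ independent of $f$, $g$ and $n$,
\[
\sum_{Q\in\cF_n}v_Q^2\,e(Q)\le C\sum_{Q\in\cF_n}|\nabla v|_Q^2\,b(Q).
\]
\end{prop}

\subsection{Two local estimates}
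The first lemma replaces Green's formula. It is of first order in the increments of the weight, whereas Proposition \ref{key} is of second order. Write $a(Q,Q')=\min\{a(Q),a(Q')\}$.

\begin{lemma}\label{green}
For every finitely supported nonnegative sequence $(\rho_Q)$,
\[
\sum_Q\rho_Q\,e(Q)\lesssim\sum_{Q\sim Q'}(\rho_Q-\rho_{Q'})_+\,a(Q,Q')^2\mu(Q).
\]
\end{lemma}

\begin{proof}
By the layer-cake formula, we may assume that $\rho$ is the indicator of a finite family $\cT$. Take a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[0,A_1/4]$ and to $0$ on $[A_1/2,\infty)$. Put
\[
\chi_Q(x,t)=\zeta\Big(\frac{d(x,z_Q)}{\ell(Q)}\Big)\zeta\Big(\frac t{\ell(Q)}\Big)\zeta\Big(\frac{\ell(Q)}t\Big),\qquad
\phi=1-\prod_{Q\in\cT}(1-\chi_Q).
\]
Then $\phi=1$ on $W_Q(A_1/4)\supset W_Q$ for $Q\in\cT$. By bounded overlap, $|\partial_t^j\phi|\lesssim t^{-j}$ for $j=1,2$, and $\phi(\cdot,t)$ has Lipschitz constant $O(1/t)$. Outside the closed set
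\[
Z=\bigcup_{Q\in\cT}\supp\chi_Q\ \setminus\ \bigcup_{Q\in\cT}W_Q(A_1/4),
\]
the function $\phi$ is locally constant with values in $\{0,1\}$.

Fix $t$, and let $h=u(\cdot,t)$ and $Z_t=\{x:(x,t)\in Z\}$. We claim that
\begin{equation}\label{ims}
\operatorname{Re}\langle Lh,\phi^2h\rangle\ge-Ct^{-2}\int_{Z_t}|h|^2\,d\mu .
\end{equation}
Let $r=\delta^k$ and $T=2r^{-2}(I-\cos(r\sqrt L))$. Then $0\le T\le4r^{-2}$, and $Th\to Lh$ in $L^2$ as $k\to\infty$. We use the IMS localization identity
\[
\operatorname{Re}\langle Th,\phi^2h\rangle=\langle T\phi h,\phi h\rangle+\tfrac12\langle[\phi,[\phi,T]]h,h\rangle,
\]
whose first term on the right is nonnegative. Write $T=\sum\mathbf 1_PT\mathbf 1_{P'}$, summed over $P,P'\in\cD_k$ with $d(P,P')\le c_0r$. A commutator does not change when a constant is subtracted from $\phi$, and $\phi$ has oscillation $O(r/t)$ on $P\cup P'$. Hence $[\phi,[\phi,\mathbf 1_PT\mathbf 1_{P'}]]$ has norm $O(t^{-2})$. For small $r$ the oscillation is less than $1$, so this operator vanishes unless $P\cup P'$ meets $Z_t$. Therefore
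\[
|\langle[\phi,[\phi,T]]h,h\rangle|\lesssim t^{-2}\int_{\{d(x,Z_t)\le Cr\}}|h|^2\,d\mu .
\]
Since $Z_t$ is closed, \eqref{ims} follows as $r\to0$.

Now multiply the identity $\partial_t^2|u|^2=2|\partial_tu|^2+2\operatorname{Re}(\bar uLu)$ by $t\phi^2$, integrate, and integrate by parts twice in $t$. By \eqref{ims},
\[
2\int\phi^2|\dot u|^2\,d\nu\le\iint\partial_t^2(t\phi^2)\,|u|^2\,d\mu\,dt+C\int_Z|u|^2\,d\nu\lesssim\int_Z|u|^2\,d\nu .
\]
Up to a null set, $Z$ is covered by the sets $W_Q^1\cap W_{Q'}$ with $Q\in\cT$, $Q'\notin\cT$ and $Q\sim Q'$. Such a set has measure $O(\mu(Q))$, and $|u|\le a(Q,Q')$ on it.
\end{proof}

The second lemma says that $a(Q)$ cannot grow along a tree without using up energy.

\begin{lemma}\label{jump}
There is a constant $C_*$ such that, for every tree $\cT$ with top $P$,
\begin{equation}\label{jump1}
\sum_{J\in\cT^+}(a(J)-a(P))_+^2\,\mu(J)\le C_*\sum_{Q\in\cT}e^*(Q),
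\end{equation}
and for every cube $J$,
\begin{equation}\label{jump2}
(a(J)-a(\hat J))_+^2\,\mu(J)\le C_*e^*(J).
\end{equation}
\end{lemma}

\begin{proof}
Let $J\in\cT^+$, $(y,t)\in W_J^1$ and $t_0=\ell(P)$. For $A_1\ge C_1/(1-\delta)$ we have $(y,t_0)\in W_P^1$. As $u(\cdot,s)$ is continuous in $L^2$, it follows that $|u(y,t_0)|\le a(P)$ for almost every such $y$. By \eqref{repr},
\[
u(y,t)-u(y,t_0)=(K_t-K_{t_0})\dot u(y).
\]
The difference $\Psi_{s/t}-\Psi_{s/t_0}$ vanishes unless $\ell(J)/(2A_1)\le s\le2A_1\ell(P)$. So, by \eqref{kernel}, the right side involves $\dot u(z,s)$ only for such $s$ and for $d(y,z)\le c_0s$. For each such point choose $Q$ with $\hat J\preceq Q\preceq P$ and $\ell(Q)\approx s$. Then $Q\in\cT$, and $(z,s)\in W_Q^2$ if $A_2$ is large.

We may therefore replace $\dot u$ by its restriction $F$ to $\bigcup_{Q\in\cT}W_Q^2$. Apply Lemma \ref{cotlar} to $F$ with $\beta=A_1(A_1+C_1)$, so that $J\subset B(y,\beta\min\{t,t_0\})$. We get $a(J)\le a(P)+2\inf_JH$. The cubes $J$ are disjoint, and \eqref{jump1} follows.

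If $P=\hat J$, all the points $(z,s)$ above lie in $W_J^2$ when $A_2$ is large. The same argument then gives \eqref{jump2}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $\cF=\cF_n$, and let $\fD=\sum_{Q\in\cF}|\nabla v|^2_Q\,b(Q)$.

\emph{Step 1: the stopping time.} Declare the cubes of $\cD_{-n}$ to be tops. Given a top $P$, let $\cJ_P$ be the family of maximal proper descendants $J\in\cF$ of $P$ that satisfy at least one of
\[
\text{(i)}\ \ a(J)^2\mu(J)<4C_*e^*(J),\qquad
\text{(ii)}\ \ a(J)<\tfrac12a(P),\qquad
\text{(iii)}\ \ a(J)>2a(P).
\]
Declare these cubes to be tops as well, and repeat. Let $\cT_P$ consist of the cubes $Q\in\cF$ with $Q\preceq P$ and $Q\not\preceq J$ for all $J\in\cJ_P$. The trees $\cT_P$ partition $\cF$. We have $\cJ_P=\cT_P^+\cap\cF$, and $\frac12a(P)\le a(Q)\le2a(P)$ for $Q\in\cT_P$.

Put $w_Q=v_P$ for $Q\in\cT_P$, and $w_Q=0$ for $Q\notin\cF$. Define
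\[
\fI_v=\sum_Qv_Q^2e(Q),\qquad\fI_w=\sum_Qw_Q^2e(Q),\qquad\fY=\sum_{P\text{ top}}v_P^2\,a(P)^2\mu(P).
\]
These sums are finite, because $g$ has bounded support. Let $\fD_P$ be the part of the sum $\fD$ over $\cT_P$.

\emph{Step 2: the error made by freezing the weight.} For a top $P$ put
\[
\kappa(Q)=e(Q)\mathbf 1_{\cT_P}(Q)+a(P)^2\mu(Q)\mathbf 1_{\partial\cT_P\cup\cJ_P}(Q).
\]
We claim that
\begin{equation}\label{embed}
\sum_Q|v_Q-v_P|^2\kappa(Q)\lesssim\fD_P .
\end{equation}
First, $\sum_{Q\preceq R}\kappa(Q)\lesssim a(P)^2\mu(R)$ for all $R\preceq P$. For $R\notin\cT_P$ this is clear. For $R\in\cT_P$, apply Lemmas \ref{green} and \ref{geom}(a) to the tree $\cT'=\{Q\in\cT_P:Q\preceq R\}$, and note that $\partial\cT_P\cap\cT'\subset\partial\cT'$.

Next, let $h=\sum(v_Q-v_{\hat Q})\mathbf 1_Q$, summed over $Q\in(\cT_P\cup\cJ_P)\setminus\{P\}$. This is a sum of martingale differences of $g$. Hence $\langle h\rangle_Q=v_Q-v_P$ for $Q\in\cT_P\cup\cJ_P$, and by orthogonality and \eqref{ab},
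\[
a(P)^2\|h\|_2^2\le4\sum_{Q\in\cT_P}|\nabla v|_Q^2\,a(Q)^2\mu(Q)\lesssim\fD_P .
\]
The dyadic Carleson embedding theorem now gives \eqref{embed}. In particular,
\begin{equation}\label{vw}
\fI_v\lesssim\fI_w+\fD .
\end{equation}

\emph{Step 3: the frozen weight.} Apply Lemma \ref{green} with $\rho_Q=w_Q^2$. Since $(w_Q^2-w_{Q'}^2)_+\le2|w_Q||w_Q-w_{Q'}|$, we obtain
\[
\fI_w^2\lesssim\Big({\sum}'w_Q^2\,a(Q,Q')^2\mu(Q)\Big)\Big({\sum}'|w_Q-w_{Q'}|^2a(Q,Q')^2\mu(Q)\Big),
\]
where $\sum'$ runs over the pairs $Q\sim Q'$ with $w_Q^2>w_{Q'}^2$. In such a pair, $Q\in\partial\cT_P$ for some top $P$. Moreover, either $Q'\in\partial\cT_{P'}$ for some top $P'$, or $w_{Q'}=v_{Q'}=0$. The first factor is thus $O(\fY)$ by Lemma \ref{geom}(a). In the second factor use
\[
|w_Q-w_{Q'}|\le|w_Q-v_Q|+|v_Q-v_{Q'}|+|v_{Q'}-w_{Q'}| .
\]
The outer terms contribute $O(\fD)$ by \eqref{embed}, and so does the middle term by \eqref{ab}. Therefore
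\begin{equation}\label{wYD}
\fI_w^2\lesssim\fY\,\fD .
\end{equation}

\emph{Step 4: the cost of the tops.} We show that
\begin{equation}\label{pack}
\fY\lesssim\fI_v+\fI_w+\fD .
\end{equation}
Up to a null set, $W_Q^2$ is covered by the boxes $W_{Q'}$ with $Q'\sim Q$. On $W_{Q'}$ use $v_Q^2\le2v_{Q'}^2+2|\nabla v|^2_Q$. Together with \eqref{ab}, this gives
\begin{equation}\label{estar}
\sum_{Q\in\cF}v_Q^2e^*(Q)\lesssim\fI_v+\fD .
\end{equation}
We now consider the four kinds of tops.

If $P\in\cD_{-n}$, then $v_{\hat P}=0$ and so $v_P^2\le|\nabla v|_P^2$. These tops contribute $O(\fD)$ to $\fY$, by \eqref{ab}.

The tops that satisfy (i) contribute $O(\fI_v+\fD)$, by \eqref{estar}.

For the cubes $J\in\cJ_P$ that satisfy (ii), estimate \eqref{embed} gives
\[
\sum_Jv_J^2a(J)^2\mu(J)\le\frac{a(P)^2}4\sum_J\big(2v_P^2+2|v_J-v_P|^2\big)\mu(J)\le\frac12v_P^2a(P)^2\mu(P)+C\fD_P .
\]
Summed over $P$, they contribute at most $\frac12\fY+C\fD$.

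Finally, let $J\in\cJ_P$ satisfy (iii) but not (i). By \eqref{jump2}, $a(J)-a(\hat J)\le\frac12a(J)$, so that $a(J)\le4a(P)$. By (iii), $a(J)\le2(a(J)-a(P))$. Summing over these $J$ and using \eqref{jump1} and \eqref{embed}, we get
\begin{align*}
\sum_Jv_J^2a(J)^2\mu(J)&\le8v_P^2\sum_J(a(J)-a(P))^2\mu(J)+32a(P)^2\sum_J|v_J-v_P|^2\mu(J)\\
&\lesssim\sum_{Q\in\cT_P}v_P^2e^*(Q)+\fD_P .
\end{align*}
If $Q\in\cT_P\setminus\partial\cT_P$, then $v_P^2e^*(Q)\le\sum_{Q'\sim Q}w_{Q'}^2e(Q')$. If $Q\in\partial\cT_P$, then either $Q=P$ or $Q$ fails (i), and in both cases
\[
v_P^2e^*(Q)\le2v_Q^2e^*(Q)+C|v_Q-v_P|^2a(P)^2\mu(Q).
\]
By \eqref{estar} and \eqref{embed}, the tops of this last kind contribute $O(\fI_v+\fI_w+\fD)$. Since $\fY<\infty$, the term $\frac12\fY$ can be absorbed, and \eqref{pack} follows.

Combining \eqref{vw}, \eqref{wYD} and \eqref{pack}, we get $\fI_w^2\lesssim(\fI_w+\fD)\fD$. Hence $\fI_w\lesssim\fD$, and then $\fI_v\lesssim\fD$ by \eqref{vw}. \qed

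\section{Proofs of Theorems \ref{rearr} and \ref{main}(a)}\label{prod}

For a dyadic rectangle $R=Q_1\times\dots\times Q_m$, put $W_R=\prod W_{Q_i}$ and $W_R^3=\prod W_{Q_i}^3$. Let $e(R)=\int_{W_R}|\dot u|^2\,d\nu$ and $b(R)=\int_{W_R^3}|u|^2\,d\nu$. Write $R\sim R'$ if $Q_i\sim Q_i'$ for all $i$. Fix $\beta_0$ so large that $W_R^3\subset\Gamma^{\beta_0}(x)$ whenever $R\sim R'$ and $x\in\prod(Q_i\cup Q_i')$.

\begin{prop}\label{carleson}
Let $E\subset X$ be measurable, and suppose that $\cN^{\beta_0}f\le\lambda$ on $E$. Then
\[
\sum_R\Big(\frac{\mu(R\cap E)}{\mu(R)}\Big)^2e(R)\lesssim\lambda^2\mu(E).
\]
\end{prop}

\begin{proof}
By monotone convergence, we may assume that $E$ is bounded and sum only over rectangles with all sides in $\cF_n$. In one variable let $\nabla_{Q,Q'}$ be the linear functional $g\mapsto v_Q-v_{Q'}$, and put $\nabla_{R,R'}=\bigotimes_i\nabla_{Q_i,Q_i'}$.

In Proposition \ref{key}, $e(Q)$ and $b(Q)$ are squared Hilbert norms of bounded linear operators applied to $f$. Summing over an orthonormal basis, we see that the proposition holds for Hilbert-valued $f$ and scalar $g$. So we may apply it in the $i$th variable with the cubes in the other variables fixed. The operators in those variables are absorbed into $f$, and the functionals into $g$. Starting from $g=\mathbf 1_E$ and doing this for $i=1,\dots,m$ in turn, we get
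\[
\sum_R\langle\mathbf 1_E\rangle_R^2\,e(R)\lesssim\sum_R\sum_{R'\sim R}|\nabla_{R,R'}\mathbf 1_E|^2\,b(R).
\]
If $\nabla_{R,R'}\mathbf 1_E\ne0$, then $E$ meets $\prod(Q_i\cup Q_i')$, and so $b(R)\lesssim\lambda^2\mu(R)$. Lemma \ref{geom}(b), applied in each variable, now bounds the right side by $C\lambda^2\|\mathbf 1_E\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rearr}]
By \eqref{aperture}, we may take $\beta=\beta_0$. For $j\ge0$ let $\lambda_j=(\cN f)^*(2^j\tau)$, which we may assume finite. Put
\[
\Omega_j=\{\cN f>\lambda_j\},\qquad\cG_j=\{R:\mu(R\cap\Omega_j)\le\tfrac12\mu(R)\}.
\]
Then $\mu(\Omega_j)\le2^j\tau$ and $\cG_{j+1}\subset\cG_j$. For any open set $O$, Proposition \ref{carleson} with $E=O\setminus\Omega_j$ gives
\begin{equation}\label{car1}
\sum_{R\in\cG_j,\ R\subset O}e(R)\lesssim\lambda_j^2\mu(O).
\end{equation}
Let $R^*=\prod B_i(z_{Q_i},(C_1+\alpha)\ell(Q_i))$ and $\widetilde\Omega_j=\bigcup_{R\notin\cG_j}R^*$. By \eqref{halo}, $\mu(\widetilde\Omega_j)\le C_22^j\tau$ for a constant $C_2$. Split $\cG_0$ into $\cG_k$ and the families $\cG_j\setminus\cG_{j+1}$, $j<k$. The rectangles of $\cG_j\setminus\cG_{j+1}$ lie in $\widetilde\Omega_{j+1}$, so \eqref{car1} yields
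\begin{equation}\label{car2}
\sum_{R\in\cG_0,\ R\subset O}e(R)\lesssim\lambda_k^2\mu(O)+\tau\sum_{j<k}2^j\lambda_j^2,\qquad k\ge1 .
\end{equation}

Suppose that $\mu\{\cS f>\sigma\}>(C_2+1)\tau$. Choose $G\subset\{\cS f>\sigma\}\setminus\widetilde\Omega_0$ with $\tau\le\mu(G)<\infty$, and put $O_k=\{\cM\mathbf 1_G>2^{-k}\}$. If $W_R$ meets $\Gamma^\alpha(x)$, then $x\in R^*$. For $x\in G$ this forces $R\in\cG_0$. Hence
\[
\sigma^2\mu(G)\le\int_G(\cS f)^2\,d\mu\lesssim\sum_{R\in\cG_0}\frac{\mu(R^*\cap G)}{\mu(R^*)}\,e(R)\le\sum_{k\ge1}2^{1-k}\sum_{R\in\cG_0,\ R\subset O_k}e(R).
\]
By \eqref{car2} and \eqref{halo}, the right side is at most a constant times
\[
\mu(G)\sum_{k\ge1}k^{m-1}\lambda_k^2+\tau\sum_{j\ge0}\lambda_j^2 .
\]
Since $\tau\le\mu(G)$, we conclude that $\sigma^2\lesssim\sum_j(1+j)^{m-1}\lambda_j^2$. This proves \eqref{rearrineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
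By homogeneity, let $\lambda=1$. Take any $\tau>\Theta(1)^{-1}\int\Theta(\cN f)\,d\mu$, and put $\lambda_j=(\cN f)^*(2^j\tau)$. Chebyshev's inequality gives $\mu\{\cN f>s\}\le\tau\Theta(1)/\Theta(s)$. Thus $\lambda_j\le1$, and $\lambda_j>s$ implies $2^j<1/\Theta(s)$. It follows that
\[
\sum_{j\ge0}(1+j)^{m-1}\lambda_j^2=\int_0^12s\sum_{j:\,\lambda_j>s}(1+j)^{m-1}\,ds\le\int_0^12s\Big(1+\log_2\frac1{\Theta(s)}\Big)^mds .
\]
The last integral is finite by \eqref{test}. Theorem \ref{rearr} gives $(\cS f)^*(C\tau)\le C$, that is, $\mu\{\cS f>C\}\le C\tau$.
\end{proof}

\section{Proof of Theorem \ref{hardy}}\label{appl}

Write $\cI_\lambda(h)=\int\min\{h,\lambda\}^2\,d\mu$. For $0<p<2$ we have
\begin{equation}\label{layer}
\int_0^\infty\cI_\lambda(h)\lambda^{p-3}\,d\lambda=c_p\|h\|_p^p .
\end{equation}

\subsection{Proof of \eqref{twosided}}
Theorem \ref{rearr} implies
\[
\min\{(\cS f)^*(C\tau),\lambda\}^2\lesssim\sum_{j\ge0}(1+j)^{m-1}\min\{(\cN f)^*(2^j\tau),\lambda\}^2 .
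\]
Integration in $\tau$ gives $\cI_\lambda(\cS f)\lesssim\cI_\lambda(\cN f)$.

For the converse we follow the Euclidean argument of \cite{Chen}. For a measurable $F$ on $X\times\R^m_+$, define $\mathcal AF$ like $\cS^\alpha f$, with $F$ in place of $\dot u$. Let $\Omega=\{\mathcal AF>\lambda\}$, and put
\[
W=\big\{(y,t):\mu(B(y,\alpha t)\cap\Omega)\le\tfrac12V(y,\alpha t)\big\},\qquad\widetilde\Omega=\{\cM\mathbf 1_\Omega>\varepsilon\}.
\]
For a small fixed $\varepsilon$, doubling gives $\Gamma^{2\beta+c_0}(x)\subset W$ whenever $x\notin\widetilde\Omega$. By \eqref{halo} and Tonelli's theorem,
\begin{equation}\label{good}
\lambda^2\mu(\widetilde\Omega)+\int_W|F|^2\,d\nu\lesssim\lambda^2\mu(\Omega)+\int_{X\setminus\Omega}(\mathcal AF)^2\,d\mu=\cI_\lambda(\mathcal AF).
\end{equation}

Take $F=\dot u$. Since $\mu_i(X_i)=\infty$, the bound \eqref{G} shows that $\ker L_i=0$. So $u(\cdot,t)=K_t\dot u$ by \eqref{repr}. For $(y,t)\in\Gamma^\beta(x)$, the value $K_t\dot u(y)$ depends only on the restriction of $\dot u$ to $\Gamma^{2\beta+c_0}(x)$. Hence $\cN f\le H$ outside $\widetilde\Omega$, where $H$ is given by Lemma \ref{cotlar} for $\mathbf 1_W\dot u$. Now \eqref{good} gives $\cI_\lambda(\cN f)\lesssim\cI_\lambda(\cS f)$. \qed

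\subsection{Proof of \eqref{six}}
By \eqref{twosided} and \eqref{layer}, $\|\cS f\|_p\approx\|\cN f\|_p$. It remains to compare the two area functions with each other, and the four maximal functions with each other. This follows classical lines.

Let $\mathcal VF(x)=(\int|F(x,t)|^2\frac{dt}t)^{1/2}$. By \eqref{good} and \eqref{layer}, $\|\mathcal VF\|_p\lesssim\|\mathcal AF\|_p$. The subordination formula reads $e^{-\xi}=\int_0^\infty e^{-(\theta\xi)^2}d\pi(\theta)$ for a probability measure $\pi$. It gives $\cR f\le\cR_hf$ and $\mathcal V\dot u\le2^m\mathcal V\dot U$. Also $\cR f\le\cN f$ and $\cR_hf\le\cN_hf$ almost everywhere. So it suffices to prove
\begin{equation}\label{goal}
\|\cN f\|_p+\|\cN_hf\|_p\lesssim\|\cR f\|_p,\qquad\|\cS f\|_p+\|\cS_hf\|_p\lesssim\|\mathcal V\dot u\|_p .
\end{equation}

Fix $0<r<\min\{p,1\}$, and let $F$ be $u$ or $\dot u$. Given $(z,t)$ and $\frac14\le\sigma\le\frac12$, put
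\[
\mathcal B_\sigma=B(z,\sigma t)\times\prod_i((1-\sigma)t_i,(1+\sigma)t_i),\qquad M(\sigma)=\esssup_{\mathcal B_\sigma}|F| .
\]
By \eqref{mean}, $M(\frac12)<\infty$. Both $u$ and $\dot u/(t_1\cdots t_m)$ are Poisson extensions of their values at any positive height. So \eqref{mvf} and \eqref{kernel} may be applied in each variable at the smaller scale $c(\sigma'-\sigma)t_i$. For $\sigma<\sigma'$ this gives
\[
M(\sigma)\lesssim(\sigma'-\sigma)^{-D}M(\sigma')^{1-r}\,\frac1{V(z,t)}\int_{\mathcal B_{1/2}}|F|^r\,d\nu,
\]
where $D$ depends only on $m$ and the doubling constants. Iteration along $\sigma_j=\frac12-2^{-j-2}$ yields the Hardy--Littlewood inequality
\begin{equation}\label{HL}
M(\tfrac14)^r\lesssim\frac1{V(z,t)}\int_{\mathcal B_{1/2}}|F|^r\,d\nu .
\end{equation}
For $k\in\mathbb Z^m$, define $F_k(y)^r=\int|F(y,s)|^r\frac{ds}s$, integrated over $\prod[2^{k_i-2},2^{k_i+3}]$. Let $2^{k_i}\le t_i<2^{k_i+1}$ and $\frac12t_i\le s_i\le\frac32t_i$ for all $i$. By \eqref{HL} and doubling, with $D$ enlarged if necessary,
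\begin{equation}\label{peetre}
|F(z,s)|\lesssim\cM(F_k^r)(x)^{1/r}\prod_i\Big(1+\frac{d_i(x_i,z_i)}{t_i}\Big)^{D/r},\qquad x\in X.
\end{equation}

Put $\Xi_\theta(\xi)=e^{-\xi^2}\big(\Phi_\theta(\xi)\cosh\xi+\Phi'_\theta(\xi)\,\xi^{-1}\sinh\xi\big)$. From \eqref{mvf} we get
\[
e^{-\xi^2}=\int_{1/2}^{3/2}\Xi_\theta(\xi)e^{-\theta\xi}\,d\theta,\qquad
\xi^2e^{-\xi^2}=\int_{1/2}^{3/2}\partial_\theta\Xi_\theta(\xi)\,q(\theta\xi)\frac{d\theta}\theta .
\]
These identities express $U$ through $u$, and $\dot U$ through $\dot u$. The functions $\Xi_\theta$ and $\partial_\theta\Xi_\theta$ form a bounded set of even Schwartz functions. Splitting their Fourier transforms dyadically and using \eqref{kernel}, we see that their kernels at scale $t_i$ are $O\big(V_i(y_i,t_i)^{-1}(1+d_i(y_i,z_i)/t_i)^{-N}\big)$ for every $N$. Hence \eqref{peetre} gives, for $(y,t)$ in any fixed cone at $x$,
\[
|u(y,t)|+|U(y,t)|\lesssim\cM(u_k^r)(x)^{1/r},\qquad
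|\dot u(y,t)|+|\dot U(y,t)|\lesssim\cM(\dot u_k^r)(x)^{1/r}.
\]
Finally, $u_k\lesssim\cR f$ and $\sum_k\dot u_k^2\lesssim(\mathcal V\dot u)^2$. So \eqref{goal} follows from the boundedness of $\cM$ on $L^{p/r}$ and on $L^{p/r}(\ell^{2/r})$. The latter is the vector-valued maximal inequality on doubling spaces \cite{GLY}, applied in each variable. \qed

\section{Sharpness in Euclidean spaces: proof of Theorem \ref{main}(b)}

Suppose that $\Theta(s)=O(s^2)$ and that the integral in \eqref{test} diverges. We identify $(y_i,t_i)$ with $z_i=y_i+\mathrm it_i$, and write $|x|=\max_i|x_i|$.

Let $M=m+1$ and $\psi(z)=z(z+\mathrm i)^{-M-1}$. In the closed upper half-plane,
\begin{equation}\label{psi}
|\psi(z)|+|z\psi'(z)|\lesssim\min\{|z|,|z|^{-M}\},
\end{equation}
and $\psi'(\mathrm i)\ne0$. Fix a closed disc $\mathbb D$ centred at $\mathrm i$, of radius at most $\frac12$, on which $\psi'\ne0$ and $|\operatorname{Re}\zeta|<\frac\alpha2\operatorname{Im}\zeta$. For $A\ge4$, $\zeta\in\mathbb D^m$ and $n\in\mathbb Z^m$, put
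\[
\kappa_\zeta(n)=\prod_iA^{n_i}(\operatorname{Im}\zeta_i)\,\psi'(A^{n_i}\zeta_i).
\]
Then $|\kappa_\zeta(0)|\ge c_1>0$ and $|\kappa_\zeta(n)|\le CA^{-\sum|n_i|}$, with constants independent of $A$. Fix $A$ so large that $\sum_{n\ne0}|\kappa_\zeta(n)|\le c_1/2$.

\emph{The functions.} For $k\ge0$ let
\[
r_k=A^{2^{k+1}},\qquad a_k=\sup\{s\in(0,1]:\Theta(s)\le r_k^{-3m}\},\qquad b_k=a_k-a_{k+1}.
\]
The $a_k$ decrease to $0$, and $\log(1/\Theta(s))\lesssim2^k$ for $a_{k+1}<s\le1$. So the divergence of \eqref{test} implies $\sum2^{km}a_k^2=\infty$. Since $a_k=\sum_{l\ge k}b_l$, Minkowski's inequality then gives
\begin{equation}\label{div}
\sum_k2^{km}b_k^2=\infty .
\end{equation}
For $k_0\le k_1$ define
\[
h_k(z)=\sum_{2^k<j\le2^{k+1}}\psi(A^{-j}z),\qquad u(z_1,\dots,z_m)=\sum_{k=k_0}^{k_1}b_k\prod_{i=1}^mh_k(z_i).
\]
As $\psi$ belongs to the holomorphic Hardy space $H^2$, the function $u$ is the Poisson extension of its boundary value $f\in L^2(\R^m)$.

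\emph{The maximal function.} By \eqref{psi}, $|h_k(z)|\lesssim\min\{1,(r_k/|z|)^M\}$. On $\Gamma^\beta(x)$ we have $|z_i|\ge|x_i|/(1+\beta)$, so
\[
\cN f(x)\le C_0\sum_lb_l\min\{1,(r_l/|x|)^M\}.
\]
Let $|x|\ge1$, and let $k$ be the least index with $|x|\le r_k^2$. Then $\cN f(x)\le C_0(a_k+|x|^{-M/2})$, and therefore
\[
\Theta\Big(\frac{\cN f(x)}{4C_0}\Big)\le\Theta(a_k/2)+\Theta(|x|^{-M/2})\lesssim|x|^{-3m/2}+|x|^{-m-1}.
\]
Thus $\int\Theta(\cN f/4C_0)\,dx\le C_3$, with $C_3$ independent of $k_0$ and $k_1$.

\emph{The area function.} Write $u=\sum_{j\in\mathbb Z^m}\gamma_j\prod_i\psi(A^{-j_i}z_i)$, so that $\|\gamma\|_{\ell^2}^2=\sum_{k=k_0}^{k_1}2^{km}b_k^2$. At the point $z_i=A^{l_i}\zeta_i$, with $\zeta\in\mathbb D^m$, we have $|\dot u|=|\gamma*\kappa_\zeta(l)|$. By Young's inequality and the choice of $A$,
\[
\sum_{l\in\supp\gamma}|\gamma*\kappa_\zeta(l)|^2\ge\frac{c_1^2}4\|\gamma\|_{\ell^2}^2 .
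\]
The sets $\prod_iA^{l_i}\mathbb D$, $l\in\supp\gamma$, are disjoint. They lie in $\Gamma^\alpha(x)$ if $|x|\le\frac\alpha4A^{2^{k_0}}$. The measure $d\nu/V$ is invariant under dilations in each variable, so
\[
\cS f(x)^2\gtrsim\sum_{k=k_0}^{k_1}2^{km}b_k^2\qquad\text{for }|x|\le\tfrac\alpha4A^{2^{k_0}} .
\]

Given any constant $C$, choose $k_0$ so that this cube has measure greater than $CC_3$. Then use \eqref{div} to choose $k_1$ so that $\cS f>4CC_0$ on the cube. Inequality \eqref{mainineq} fails for this $f$ with $\lambda=4C_0$. \qed

\end{document}
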